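# Dissipation bound on the full counting statistics of Markovian open quantum systems and its applications: parabolic large-deviation bound and housekeeping-excess trade-offs

Claude

*Autonomous unpublished manuscript*

## Abstract

In classical Markov processes, entropy production constrains the whole distribution of a current. For the quantum master equation, the available uncertainty relations mostly concern the second moment and typically contain correction terms. In this paper, we prove a variational lower bound on the cumulant generating function of quantum jump currents. It holds for any Hamiltonian, driving protocol, positive initial state, and duration, under local detailed balance alone. The bound is a quadratic action built from the force and current operators of Yoshimura, Maekawa, Nagayama, and Ito, and it follows from Lieb's concavity theorem. We deduce that the classical parabolic bound on current fluctuations holds unchanged whenever the steady state commutes with the Hamiltonian, and that its coefficient is optimal in every such system. For general Hamiltonians, we obtain a parabolic bound in terms of the housekeeping entropy production and an upper bound on the rate function in terms of steady states with a rescaled Hamiltonian. We also derive finite-time bounds on the excess entropy production.

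## I. Introduction

Dissipation limits how well a current can be controlled. For a classical Markov jump process in a steady state, an integrated current $Q$ and the entropy production $\Sigma$ satisfy [1–3]

$$
\ln\langle e^{\chi Q}\rangle\ \ge\ \chi\langle Q\rangle+\chi^2\frac{\langle Q\rangle^2}{\Sigma}\qquad(\chi\in\mathbb R).\tag{1}
$$

The second order in $\chi$ is the thermodynamic uncertainty relation (TUR) [4]. The full inequality also limits how strongly rare fluctuations can be suppressed.

However, Eq. (1) can fail for the quantum master equation [5,6], and its range of validity there has remained unclear. Finite-time quantum TURs bound the variance with correction terms [7–9] or through an associated incoherent dynamics [10]. The large-deviation theory of quantum trajectories yields bounds involving activity and waiting times [11]. Brandner and Saito bounded a full rate function by the entropy production, for particle currents in noninteracting coherent conductors [12]. To our knowledge, no such bound is available for general quantum master equations.

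Building on gradient structures for equilibrium dynamics [13], Yoshimura, Maekawa, Nagayama, and Ito [14] wrote the entropy production rate (EPR) as the product of a force operator and a current operator. They obtained a geometric housekeeping-excess decomposition and a TUR, whose measure of fluctuation was later identified with a quasiprobability variance [15]. That TUR concerns the second moment over an infinitesimal time.

In this paper, we show that the same structure controls the entire generating function at any finite time. Our main result, Eq. (12), states that a fluctuation costs at most one quarter of the squared norm of an extra force that would produce it.

We then apply this result in three directions. First, we prove Eq. (1) for all steady states that commute with the Hamiltonian, including those with coherence between degenerate levels. A version of Eq. (1) with housekeeping quantities holds for every state and Hamiltonian. Second, we bound the rate function of coherently driven systems, for which Eq. (1) is false. Third, we obtain finite-time bounds on the excess entropy production. Finally, we examine a collective heat-transport model and a driven qubit analytically.

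## II. Preliminary

### A. Open quantum systems

We consider a finite-dimensional system with density operator $\rho>0$ obeying

$$
\begin{aligned}
\dot\rho&=-i[H,\rho]+\mathcal D(\rho),\\
\mathcal D(\rho)&=\sum_k\gamma_k\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big).
\end{aligned}\tag{2}
$$

We set $\hbar=k_{\rm B}=1$. The finitely many jumps come in pairs $(k,-k)$ with $L_{-k}=L_k^\dagger$ and $\gamma_{\pm k}>0$, and $K$ denotes a set containing one member of each pair. Local detailed balance identifies $s_k=\ln(\gamma_k/\gamma_{-k})$ with the entropy delivered to the environment. The EPR is

$$
\dot\Sigma(\rho)=-\operatorname{tr}[\mathcal D(\rho)\ln\rho]+\sum_k s_k\gamma_k\operatorname{tr}(L_k^\dagger L_k\rho).\tag{3}
$$

The operators and rates may depend piecewise continuously on time, except when we discuss steady states.

We call the dynamics *covariant* if it is time independent and

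$$
[L_k,H]=\omega_kL_k\quad\text{for all }k,\qquad\omega_{-k}=-\omega_k.\tag{4}
$$

Here $H$ is the full Hamiltonian in Eq. (2), including any Lamb shift. This is the usual consistency condition for global master equations, and the baths may have different temperatures. We assume it only where stated.

### B. Brief review of the force-current structure

This subsection summarizes Ref. [14]. On an auxiliary space with orthonormal basis $\{|k\rangle\}$, define

$$
\mathbb L=\sum_k|{-k}\rangle\langle k|\otimes L_k,\qquad\Gamma=\sum_k\frac{\gamma_k}{2}|k\rangle\langle k| .\tag{5}
$$

The operator $\mathbb L$ is Hermitian. The current, force, gradient, and divergence are

$$
\begin{aligned}
\mathbb J(\rho)&=[\mathbb L,\Gamma\otimes\rho],&\mathbb F(\rho)&=[\mathbb L,\ln(\Gamma\otimes\rho)],\\
\nabla A&=[1\otimes A,\mathbb L],&\nabla^*\mathbb B&=\operatorname{tr}_{\rm aux}[\mathbb B,\mathbb L].
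\end{aligned}\tag{6}
$$

The last two are adjoint with respect to $\langle A,C\rangle=\operatorname{tr}(A^\dagger C)$.

For $B>0$, let $\Lambda_B(A)=\int_0^1B^aAB^{1-a}\,da$. This super-operator is positive definite and satisfies $\Lambda_B([A,\ln B])=[A,B]$. Its inverse is the derivative of the logarithm at $B$. We write $\langle\mathbb U,\mathbb V\rangle_\rho=\langle\mathbb U,\Lambda_{\Gamma\otimes\rho}\mathbb V\rangle$, which is a real inner product on anti-Hermitian operators, and denote its norm by $\|\cdot\|_\rho$. Then

$$
\mathbb J=\Lambda_{\Gamma\otimes\rho}\mathbb F,\qquad\mathcal D(\rho)=\nabla^*\mathbb J,\qquad\dot\Sigma=\|\mathbb F\|_\rho^2 .\tag{7}
$$

The block $\mathbb F_k$ belonging to the pair $(k,-k)$ gives the partial EPR $\dot\Sigma_k=\|\mathbb F_k\|_\rho^2$.

The conservative forces form the subspace $\mathcal C=\{\nabla\phi:\phi=\phi^\dagger\}$. Its orthogonal complement $\mathcal C^\perp$ consists of the anti-Hermitian $\mathbb U$ with $\nabla^*\Lambda_{\Gamma\otimes\rho}\mathbb U=0$. Let $P$ be the orthogonal projection onto $\mathcal C^\perp$, and set $\mathbb F_{\rm nc}=P\mathbb F$ and $\mathbb F_{\rm c}=\mathbb F-\mathbb F_{\rm nc}$. The housekeeping and excess EPRs are

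$$
\dot\Sigma^{\rm hk}=\|\mathbb F_{\rm nc}\|_\rho^2,\qquad\dot\Sigma^{\rm ex}=\|\mathbb F_{\rm c}\|_\rho^2 .
$$

In particular, $\dot\Sigma^{\rm ex}(\rho)=0$ if and only if $\mathcal D(\rho)=0$. Symbols without a dot denote integrals over $[0,\tau]$.

### C. Counting statistics

A current $Q$ increases by $d_k$ whenever jump $k$ occurs during $[0,\tau]$. The real weights satisfy $d_{-k}=-d_k$ and may depend on time. The choice $d=s$ gives the entropy flux $S_{\rm env}$. With

$$
\mathbb A_d=\sum_kd_k|{-k}\rangle\langle k|\otimes L_k,
$$

the definitions (6) give

$$
\langle\mathbb A_d,\mathbb J(\rho)\rangle=\sum_kd_k\gamma_k\operatorname{tr}(L_k^\dagger L_k\rho),\qquad\mathbb F(\rho)=\mathbb A_s-\nabla\ln\rho .\tag{8}
$$

The first expression is the mean rate of $Q$.

The generating function is $\langle e^Q\rangle=\operatorname{tr}\eta_\tau$, where $\eta_0=\rho_0$ and [16]

$$
\begin{aligned}
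\dot\eta&=-i[H,\eta]+\mathcal D_d(\eta),\\
\mathcal D_d(\eta)&=\sum_k\gamma_k\Big(e^{d_k}L_k\eta L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\eta\}\Big).
\end{aligned}\tag{9}
$$

A counting field is introduced by replacing $d$ with $\chi d$. If $\eta_0>0$, then $\eta_t>0$, because the no-jump term of the Dyson series is positive definite and the other terms are positive semidefinite.

For time-independent dynamics and weights, define

$$
\lambda(\chi)=\lim_{\tau\to\infty}\frac1\tau\ln\langle e^{\chi Q}\rangle,\qquad I(x)=\sup_\chi\,[\chi x-\lambda(\chi)].\tag{10}
$$

We call the dynamics *irreducible* if no nontrivial subspace is invariant under $H$ and all $L_k$. In that case the steady state is unique and positive, and $\lambda$ is a simple eigenvalue of the tilted generator, analytic in $\chi$ [17]. By the Gärtner–Ellis theorem, $Q/\tau$ then obeys a large deviation principle with rate function $I$.

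## III. Variational bound on current statistics

### A. Trial paths and the main result

A *trial path* consists of an absolutely continuous family of density operators $\varrho_t>0$ and a bounded measurable anti-Hermitian extra force $\mathbb U_t$ such that

$$
\dot\varrho=-i[H,\varrho]+\nabla^*\mathbb J',\qquad\mathbb J'=\Lambda_{\Gamma\otimes\varrho}\big(\mathbb F(\varrho)+\mathbb U\big).\tag{11}
$$

For $\mathbb U=0$, this is the master equation. A trial path need not be generated by a completely positive dynamics.

**Our main result is that every current and every trial path satisfy**

$$
\boxed{\ \ln\langle e^Q\rangle\ \ge\ \int_0^\tau\Big(\langle\mathbb A_d,\mathbb J'_t\rangle-\frac14\|\mathbb U_t\|_{\varrho_t}^2\Big)dt-D(\varrho_0\Vert\rho_0).\ }\tag{12}
$$

Here $D(\varrho\Vert\eta)=\operatorname{tr}[\varrho(\ln\varrho-\ln\eta)]$, and we use this definition also for unnormalized $\eta>0$.

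The first term in the integral is the value of the current along the trial path. The second is an Onsager–Machlup action in the norm that gives the EPR. The Hamiltonian enters the right-hand side only through the constraint (11). Classical bounds of this type are known for jump processes [2,3] and Langevin systems [18].

We prove a stronger differential statement. For any positive solution $\eta$ of Eq. (9), set

$$
\mathbb V=\mathbb A_d+\nabla(\ln\varrho-\ln\eta).
$$

Then, for almost every time,

$$
\begin{aligned}
\frac{d}{dt}D(\varrho\Vert\eta)&\le-\langle\mathbb A_d,\mathbb J'\rangle+\langle\mathbb V,\mathbb U\rangle_\varrho-\|\mathbb V\|_\varrho^2\\
&\le-\langle\mathbb A_d,\mathbb J'\rangle+\frac14\|\mathbb U\|_\varrho^2 .
\end{aligned}\tag{13}
$$

Equation (12) follows by integrating Eq. (13) and using $D(\varrho_\tau\Vert\eta_\tau)\ge-\ln\operatorname{tr}\eta_\tau$.

### B. A trace inequality

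The classical proof treats each transition separately. This is not possible here, since $\varrho$ and $\eta$ do not commute and a jump operator connects many eigenvectors of both. We use the following inequality instead.

*For Hermitian $\mathbb L$ and positive definite $B$ and $R$, let $\mathbb G=[\mathbb L,\ln R]$. Then*

$$
-\operatorname{tr}\Big[B\,\Lambda_R^{-1}\big([\mathbb L,[\mathbb L,R]]\big)\Big]\ \ge\ \langle\mathbb G,\Lambda_B\mathbb G\rangle-\langle\mathbb G,[\mathbb L,B]\rangle .\tag{14}
$$

Equality holds when $R=B$. For $\mathbb L=\sigma_x$, $B=\operatorname{diag}(a,b)$, and $R=\operatorname{diag}(e^g,1)$, Eq. (14) reduces to

$$
a(e^{-g}-1+g)+b(e^{g}-1-g)\ge\frac{a-b}{\ln(a/b)}\,g^2,
$$

which is the Legendre dual of the single-edge estimate of Ref. [2]. The general case follows from Lieb's concavity theorem [19] and is proved in Appendix A.

### C. Proof of the bound

Let us prove Eq. (13). Since $\operatorname{tr}\dot\varrho=0$,

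$$
\frac{d}{dt}D(\varrho\Vert\eta)=\operatorname{tr}[\dot\varrho(\ln\varrho-\ln\eta)]-\operatorname{tr}[\varrho\,\Lambda_\eta^{-1}(\dot\eta)].
$$

The Hamiltonian contributes $i\operatorname{tr}([H,\varrho]\ln\eta)$ through the first term and $i\operatorname{tr}(\varrho[H,\ln\eta])$ through the second. These cancel, leaving

$$
\frac{d}{dt}D(\varrho\Vert\eta)=\langle\mathbb V-\mathbb A_d,\mathbb J'\rangle-\operatorname{tr}\big[\varrho\,\Lambda_\eta^{-1}(\mathcal D_d(\eta))\big].\tag{15}
$$

Next, we lift the last term to the enlarged space. Choose

$$
B=\Gamma\otimes\varrho,\qquad R=\sum_k\frac{\gamma_k}{2}e^{d_k/2}|k\rangle\langle k|\otimes\eta .
$$

The operator $Z=-[\mathbb L,[\mathbb L,R]]=2\mathbb LR\mathbb L-\{\mathbb L^2,R\}$ is block diagonal, with blocks

$$
Z_k=\gamma_{-k}e^{-d_k/2}L_{-k}\eta L_{-k}^\dagger-\frac{\gamma_k}{2}e^{d_k/2}\{L_k^\dagger L_k,\eta\}.
$$

The antisymmetry of $d$ gives $\sum_ke^{-d_k/2}Z_k=\mathcal D_d(\eta)$. Since $\Lambda_{c\eta}=c\Lambda_\eta$ for $c>0$, we find

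$$
\operatorname{tr}[B\Lambda_R^{-1}(Z)]=\sum_ke^{-d_k/2}\operatorname{tr}[\varrho\Lambda_\eta^{-1}(Z_k)]=\operatorname{tr}\big[\varrho\Lambda_\eta^{-1}(\mathcal D_d(\eta))\big].
$$

Moreover, with $\mathbb F=\mathbb F(\varrho)$,

$$
\mathbb G=\mathbb A_s+\mathbb A_d-\nabla\ln\eta=\mathbb F+\mathbb V,\qquad[\mathbb L,B]=\Lambda_B\mathbb F .
$$

Thus Eq. (14) yields

$$
\operatorname{tr}\big[\varrho\Lambda_\eta^{-1}(\mathcal D_d(\eta))\big]\ge\|\mathbb F+\mathbb V\|_\varrho^2-\langle\mathbb F+\mathbb V,\mathbb F\rangle_\varrho=\langle\mathbb V,\mathbb F\rangle_\varrho+\|\mathbb V\|_\varrho^2 .
$$

Finally, insert this estimate and $\langle\mathbb V,\mathbb J'\rangle=\langle\mathbb V,\mathbb F+\mathbb U\rangle_\varrho$ into Eq. (15). The terms containing $\mathbb F$ cancel, which gives the first line of Eq. (13). The second line follows from $\|\mathbb V-\mathbb U/2\|_\varrho^2\ge0$. This completes the proof.

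## IV. Applications

### A. Parabolic bounds

#### 1. Housekeeping bound for arbitrary dynamics

An extra force in $\mathcal C^\perp$ changes the currents without changing the state. We may therefore take $\varrho_t=\rho_t$ and $\mathbb U_t=2\chi P\mathbb A_d$ in Eq. (12), applied to $\chi Q$. The result is

$$
\ln\langle e^{\chi Q}\rangle\ge\chi\langle Q\rangle+\chi^2\int_0^\tau\|P\mathbb A_d\|_{\rho_t}^2\,dt .\tag{16}
$$

Define the housekeeping part of the mean current by

$$
Q^{\rm hk}=\int_0^\tau\langle\mathbb A_d,\mathbb F_{\rm nc}\rangle_{\rho_t}dt=\int_0^\tau\langle P\mathbb A_d,\mathbb F_{\rm nc}\rangle_{\rho_t}dt .
$$

The Cauchy–Schwarz inequality then gives

$$
\ln\langle e^{\chi Q}\rangle\ge\chi\langle Q\rangle+\chi^2\frac{(Q^{\rm hk})^2}{\Sigma^{\rm hk}},\tag{17}
$$

where the ratio is read as zero if $\Sigma^{\rm hk}=0$. This holds for any Hamiltonian, protocol, and positive initial state. Its second order is the quantum counterpart of the classical housekeeping TUR [20].

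For the entropy flux, Eq. (8) gives $P\mathbb A_s=\mathbb F_{\rm nc}$. Hence

$$
\ln\langle e^{\chi S_{\rm env}}\rangle\ge\chi\langle S_{\rm env}\rangle+\chi^2\Sigma^{\rm hk},\qquad\operatorname{Var}(S_{\rm env})\ge2\Sigma^{\rm hk}.\tag{18}
$$

The geometrically defined housekeeping entropy production is thus bounded by measurable fluctuations of the environment.

#### 2. Steady states commuting with the Hamiltonian

In a steady state $\pi>0$, we have $\mathcal D(\pi)=i[H,\pi]$. Therefore

$$
\dot\Sigma^{\rm ex}(\pi)=0\iff[H,\pi]=0 .
$$

In this case $\mathbb F_{\rm nc}=\mathbb F$, so that $Q^{\rm hk}=\langle Q\rangle$ and $\Sigma^{\rm hk}=\Sigma$. **Consequently, the classical bound (1) holds for every current, every $\chi$, and every $\tau$ in any positive steady state that commutes with $H$.**

Let $\sigma=\dot\Sigma(\pi)$ and, for constant weights, $j=\langle Q\rangle/\tau\neq0$. The long-time limit and the Legendre transform give

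$$
\lambda(\chi)\ge\chi j+\frac{\chi^2j^2}{\sigma},\qquad I(x)\le\frac{\sigma\,(x-j)^2}{4j^2}.\tag{19}
$$

For covariant dynamics, these conclusions hold in every positive steady state, as shown in Appendix B. No assumption on degeneracy, interactions, or dimension is needed.

This result does not follow from the classical rate equation in the eigenbasis of $\pi$. That equation reproduces mean currents and the EPR, but it discards the interference between successive jumps that enters the higher cumulants.

We conclude that an uncorrected classical bound (1) can fail in a steady state only if that state has coherence between different energies. For the entropy flux, Eq. (18) makes this quantitative:

$$
\frac{\operatorname{Var}(S_{\rm env})}{\langle S_{\rm env}\rangle}\ge2\Big(1-\frac{\dot\Sigma^{\rm ex}(\pi)}{\sigma}\Big).\tag{20}
$$

#### 3. Optimality

For $d=-s$, local detailed balance gives

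$$
\mathcal D_{-s}(1)=\sum_k\big(\gamma_{-k}L_kL_k^\dagger-\gamma_kL_k^\dagger L_k\big)=0 .
$$

The identity is therefore a stationary solution of Eq. (9). Since $\rho_0$ lies between two positive multiples of the identity, the entropy flux has $\lambda(-1)=0$, for any $H$.

For this current $j=\sigma$, so the first inequality in Eq. (19) is an equality at $\chi=-1$. Its coefficient cannot be increased in any system with $[H,\pi]=0$ and $\sigma>0$. Equivalently, in all such systems,

$$
\sigma=\max_{d,\chi:\ \chi j\ne0}\frac{(\chi j)^2}{\lambda(\chi)-\chi j}.\tag{21}
$$

### B. Rare fluctuations under coherent driving

When $[H,\pi]\ne0$, it is useful to vary the state as well. Let $\rho_t^\theta$ solve the master equation with rates $\theta_k(t)\gamma_{\pm k}$, where $\theta_k>0$, starting from $\rho_0$. Rescaling both rates of a pair leaves the force unchanged. Hence $\rho^\theta$ is a trial path with $\mathbb U=\sum_{k\in K}(\theta_k-1)\mathbb F_k$, and

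$$
\ln\langle e^{\chi Q}\rangle\ge\chi\langle Q\rangle_\theta-\frac14\sum_{k\in K}\int_0^\tau(\theta_k-1)^2\,\dot\Sigma_k(\rho_t^\theta)\,dt .\tag{22}
$$

Here $\langle Q\rangle_\theta$ is the mean in the rescaled system, whose partial EPRs are $\theta_k\dot\Sigma_k(\rho_t^\theta)$. Bounds on the linear response to such kinetic changes are known in terms of dissipation for classical systems [21] and in terms of activity for quantum systems [8,22]. Equation (22) applies to changes of any size.

Now assume irreducible, time-independent dynamics. For any constant trial path, the long-time limit of Eq. (12) gives

$$
I\big(\langle\mathbb A_d,\mathbb J'\rangle\big)\le\frac14\|\mathbb U\|_\varrho^2\qquad\text{whenever}\qquad\nabla^*\mathbb J'=i[H,\varrho].\tag{23}
$$

For real $\theta\ne0$, let $\pi_\theta$ be the steady state with Hamiltonian $H/\theta$ and the original dissipator. Denote its mean current by $j_\theta$ and its EPR by $\sigma_\theta$. The choice $\varrho=\pi_\theta$ and $\mathbb U=(\theta-1)\mathbb F(\pi_\theta)$ satisfies the constraint, since $\theta\mathcal D(\pi_\theta)=i[H,\pi_\theta]$. We obtain

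$$
I(\theta j_\theta)\le\frac{(\theta-1)^2}{4}\,\sigma_\theta .\tag{24}
$$

This parametric curve replaces the parabola for an arbitrary Hamiltonian, and it involves only mean steady-state quantities. If $[H,\pi]=0$, then $\pi_\theta=\pi$ and Eq. (19) is recovered.

The curve touches the rate function at $\theta=1$. For the entropy flux it also does so at $\theta=-1$, because $j_{-1}=\sigma_{-1}$ and $\lambda(-1)=0$ imply $I(-\sigma_{-1})\ge\sigma_{-1}$.

Taking $\mathbb U=-\mathbb F$ in Eq. (23) bounds the exponent for a stalled current:

$$
I(0)\le\frac14\inf_{\varrho>0,\ [H,\varrho]=0}\dot\Sigma(\varrho).\tag{25}
$$

### C. Excess entropy production

#### 1. Finite-time uncertainty relation

Let $X$ be an observable with $[X,\rho_0]=0$, and let $\Delta X$ be the difference between its measured values at times $\tau$ and $0$. Then $\langle e^{\chi\Delta X}\rangle=\operatorname{tr}(e^{\chi X}\eta_\tau)$, where $d=0$ and $\eta_0=e^{-\chi X}\rho_0$. The Gibbs variational principle and the Golden–Thompson inequality give

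$$
\ln\operatorname{tr}(e^{\chi X}\eta_\tau)\ge\chi\operatorname{tr}(X\varrho_\tau)-D(\varrho_\tau\Vert\eta_\tau).
$$

For a common factor $\theta_k=\theta>0$, the path $\rho^\theta$ is already produced by the smaller force $\mathbb U=(\theta-1)\mathbb F_{\rm c}$. Integrating Eq. (13) and using $D(\rho_0\Vert\eta_0)=\chi\operatorname{tr}(X\rho_0)$, we find

$$
\ln\langle e^{\chi\Delta X}\rangle\ge\chi\operatorname{tr}[X(\rho_\tau^\theta-\rho_0)]-\frac{(\theta-1)^2}{4}\int_0^\tau\dot\Sigma^{\rm ex}(\rho_t^\theta)\,dt .\tag{26}
$$

To first order in $\tau$, the left-hand side is $\tau[\chi v+\chi^2\mathscr D_X+O(\chi^3)]$. Here $v=\operatorname{tr}[X\mathcal D(\rho_0)]$, and

$$
\mathscr D_X=\tfrac12\operatorname{tr}\big[X^2\mathcal D(\rho_0)-X\mathcal D(\{X,\rho_0\})\big]
$$

is the quantum diffusivity of Ref. [14]. Choosing $\theta-1=2\chi v/\dot\Sigma^{\rm ex}$ and letting $\chi\to0$ gives $\dot\Sigma^{\rm ex}\mathscr D_X\ge v^2$. For these observables, the TUR of Ref. [14] is thus the lowest order of Eq. (26) in both $\tau$ and $\chi$.

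#### 2. Comparison with the nonadiabatic EPR

Let $\pi>0$ be a steady state with $[H,\pi]=0$, and let $\dot\Sigma^{\rm na}=-\frac{d}{dt}D(\rho_t\Vert\pi)$. Then

$$
0\le\dot\Sigma^{\rm na}\le\dot\Sigma^{\rm ex}.\tag{27}
$$

To see this, apply the first line of Eq. (13) with $d=0$, $\mathbb U=0$, and $\eta=\pi$. It gives $\dot\Sigma^{\rm na}\ge\|\mathbb V\|_\rho^2$, where $\mathbb V=\nabla(\ln\rho-\ln\pi)\in\mathcal C$. Direct differentiation, using $[H,\pi]=0$, gives $\dot\Sigma^{\rm na}=-\langle\mathbb V,\mathbb F_{\rm c}\rangle_\rho$. Hence

$$
(\dot\Sigma^{\rm na})^2\le\|\mathbb V\|_\rho^2\,\dot\Sigma^{\rm ex}\le\dot\Sigma^{\rm na}\,\dot\Sigma^{\rm ex}.
$$

The corresponding classical ordering is discussed in Ref. [20].

It follows that the adiabatic EPR satisfies $\dot\Sigma-\dot\Sigma^{\rm na}\ge\dot\Sigma^{\rm hk}\ge0$. This does not require the condition $[\ln\pi,L_k]\propto L_k$ used in Ref. [23].

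#### 3. Relaxation

For covariant dynamics and $0<u<\tau$, Appendix B shows that

$$
\int_0^u\dot\Sigma^{\rm ex}(\rho_t)\,dt\ \ge\ \frac{4u(\tau-u)}{\tau^2}\,D\big(e^{-iH\tau}\rho_0e^{iH\tau}\,\big\Vert\,\rho_\tau\big).\tag{28}
$$

Shiraishi and Saito obtained a bound of this kind for classical systems with detailed balance [24]; see also Ref. [25] for classical bounds on excess entropy production. Van Vu and Hasegawa bounded the total entropy production over $[0,\tau]$ by a relative entropy between the same two quantum states [26]. Setting $u=\tau/2$ shows that the excess part over the first half of the interval suffices, even with baths at different temperatures.

## V. Examples

### A. Collective coupling to two heat baths

Consider $N$ qubits with $H=\omega\sum_i|e\rangle\langle e|_i$, coupled collectively to baths with $\beta_h<\beta_\ell$ through

$$
L_h=\sum_ia_i|g\rangle\langle e|_i,\qquad L_\ell=\sum_ib_i|g\rangle\langle e|_i .
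$$

The entropy fluxes are $s_h=\beta_h\omega$ and $s_\ell=\beta_\ell\omega$. If the vectors $a$ and $b$ are neither parallel nor orthogonal, $L_h^\dagger L_h$ and $L_\ell^\dagger L_\ell$ fail to commute already in the one-excitation sector. No single basis then diagonalizes both emission rates.

Let $Q$ be the net number of quanta emitted into the cold bath. In a steady state, energy conservation gives $\sigma=\mathcal Aj$ with $\mathcal A=(\beta_\ell-\beta_h)\omega$. The dynamics is covariant, so

$$
\ln\langle e^{\chi Q}\rangle\ge\langle Q\rangle\,\chi\Big(1+\frac{\chi}{\mathcal A}\Big)\tag{29}
$$

in every positive steady state, for all $N$, $a$, $b$, and $\tau$. The bound is attained as $\tau\to\infty$ at $\chi=-\mathcal A$, where $e^{-\beta_hH}$ is stationary under Eq. (9).

Collective coherence can strongly enhance the heat current at a given dissipation [27]. Equation (29) shows that it cannot improve the steady-state fluctuations beyond the classical limit. In particular, $\operatorname{Var}(Q)\ge2\langle Q\rangle/\mathcal A$.

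### B. Resonantly driven qubit

Take $H=\frac\Omega2(|e\rangle\langle g|+|g\rangle\langle e|)$ in the rotating frame, with $L_+=|g\rangle\langle e|$ and $d_\pm=\pm1$. Write $\kappa=\gamma_++\gamma_-$, $\delta=\gamma_+-\gamma_->0$, and $s=\ln(\gamma_+/\gamma_-)$.

With $y=-i(\eta_{ge}-\eta_{eg})$, Eq. (9) gives the closed system

$$
\begin{aligned}
\dot\eta_{ee}&=-\gamma_+\eta_{ee}+\gamma_-e^{-\chi}\eta_{gg}+\Omega y/2,\\
\dot\eta_{gg}&=\gamma_+e^{\chi}\eta_{ee}-\gamma_-\eta_{gg}-\Omega y/2,\\
\dot y&=-\kappa y/2-\Omega(\eta_{ee}-\eta_{gg}).
\end{aligned}
$$

Its characteristic equation is

$$
\lambda(\lambda+\kappa)(2\lambda+\kappa)+2\Omega^2\lambda=\Omega^2\big[\gamma_+(e^\chi-1)+\gamma_-(e^{-\chi}-1)\big].\tag{30}
$$

Expanding at $\chi=0$ gives $j=\delta\Omega^2/(\kappa^2+2\Omega^2)$, $\sigma=sj$, and

$$
\frac{\sigma\lambda''(0)}{j^2}=s\coth\frac s2-\frac{3r}{4}\,s\tanh\frac s2,\qquad r=\frac{8\kappa^2\Omega^2}{(\kappa^2+2\Omega^2)^2}\le1 .
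$$

For $r=1$ and $s=\ln9$, this equals $0.65\ln9<2$, which is the known violation of the TUR [5]. Hence the condition $[H,\pi]=0$ cannot be dropped from Eq. (19).

The force in this model is conservative, so Eq. (17) reduces to Jensen's inequality. Equation (24) remains informative:

$$
I\Big(\frac{\theta\delta\Omega^2}{\theta^2\kappa^2+2\Omega^2}\Big)\le\frac{(\theta-1)^2\,s\delta\Omega^2}{4(\theta^2\kappa^2+2\Omega^2)} .\tag{31}
$$

Near $\theta=1$, it gives $\sigma\lambda''(0)/j^2\ge2(1-r)$, consistent with the exact expression. As $\theta\to0$, it gives $I(0)\le s\delta/8$ for every driving strength.

For $\Omega\to\infty$, Eq. (30) yields $I(0)=(\sqrt{\gamma_+}-\sqrt{\gamma_-})^2/2$. The ratio of this value to the bound is $(4/s)\tanh(s/4)$, which tends to one at high temperature.

## VI. Conclusion

We have shown that the force and current operators of the quantum master equation bound the full statistics of its jump currents. The classical parabolic bound survives, with an optimal coefficient, in every positive steady state that commutes with the Hamiltonian. For other states and for driven systems, it is replaced by the housekeeping bound (17) and the curve (24). The same differential inequality gives finite-time statistical meaning to the excess entropy production.

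Our proofs assume a finite dimension and paired jumps with $L_{-k}=L_k^\dagger$. They do not imply the refinements of the variance bound that involve the dynamical activity [8]. The curve (24) may also cover only a bounded range of currents, as in Sec. V B, and other trial paths must be used in Eq. (23) outside that range. It would be interesting to find a nonquadratic version of Eq. (14) that retains the activity and describes the far tails more accurately.

## Appendix A: Derivation of Eq. (14)

Let $S_z=(R+z)^{-1}$. We use the standard representations

$$
\ln R=\int_0^\infty\Big(\frac1{1+z}-S_z\Big)dz,\qquad\Lambda_R^{-1}(C)=\int_0^\infty S_zCS_z\,dz .\tag{A1}
$$

Define the Hermitian operators $Y=i\mathbb G$ and $A=i[\mathbb L,R]$, which satisfy $A=\Lambda_RY$.

First, set $R_\alpha=e^{i\alpha\mathbb L}Re^{-i\alpha\mathbb L}$. At $\alpha=0$, its first derivative is $A$ and its second derivative is $-[\mathbb L,[\mathbb L,R]]$. Differentiating $\ln R_\alpha=e^{i\alpha\mathbb L}(\ln R)e^{-i\alpha\mathbb L}$ twice with the help of Eq. (A1) gives

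$$
-\Lambda_R^{-1}\big([\mathbb L,[\mathbb L,R]]\big)-2\int_0^\infty S_zAS_zAS_z\,dz=-[\mathbb L,\mathbb G].
$$

Multiply by $B$ and take the trace. Since $\mathbb G$ is anti-Hermitian, $\operatorname{tr}(B[\mathbb L,\mathbb G])=\langle\mathbb G,[\mathbb L,B]\rangle$. Thus

$$
-\operatorname{tr}\Big[B\Lambda_R^{-1}\big([\mathbb L,[\mathbb L,R]]\big)\Big]=2\int_0^\infty\operatorname{tr}(BS_zAS_zAS_z)\,dz-\langle\mathbb G,[\mathbb L,B]\rangle .\tag{A2}
$$

Next, keep $Y$ fixed and consider

$$
q(M)=\langle Y,\Lambda_MY\rangle=\int_0^1\operatorname{tr}(YM^aYM^{1-a})\,da .
$$

Lieb's theorem states that $M\mapsto\operatorname{tr}(YM^aYM^{1-a})$ is concave on positive matrices for Hermitian $Y$ and $0\le a\le1$ [19]. Hence $q$ is concave. It is also homogeneous of degree one, so $q(R+\epsilon B)\ge q(R)+\epsilon q(B)$ for $\epsilon>0$. Therefore

$$
q(B)\le\frac{d}{d\epsilon}q(R+\epsilon B)\Big|_{\epsilon=0}.\tag{A3}
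$$

This use of homogeneity is the device by which Lieb proved his three-matrix inequality [19].

Finally, we evaluate the derivative. The identity $\partial_\epsilon\Lambda=-\Lambda(\partial_\epsilon\Lambda^{-1})\Lambda$, together with $A=\Lambda_RY$ and Eq. (A1), gives

$$
\frac{d}{d\epsilon}q(R+\epsilon B)\Big|_{0}=-\frac{d}{d\epsilon}\langle A,\Lambda_{R+\epsilon B}^{-1}A\rangle\Big|_0=2\int_0^\infty\operatorname{tr}(BS_zAS_zAS_z)\,dz .\tag{A4}
$$

Since $q(B)=\langle\mathbb G,\Lambda_B\mathbb G\rangle$, Eqs. (A2)–(A4) prove Eq. (14). For $B=R$, homogeneity makes Eq. (A3) an equality.

## Appendix B: Covariant dynamics

Equation (4) implies $e^{iHt}L_ke^{-iHt}=e^{-i\omega_kt}L_k$. Hence every $\mathcal D_d$ commutes with conjugation by $e^{iHt}$.

We first extend Eq. (1) to an arbitrary steady state $\pi>0$. The states $e^{iHt}\pi e^{-iHt}$ are all stationary and give the same generating function. By linearity, so does their time average $\bar\pi$, which is positive and commutes with $H$. In a steady state $\Sigma=\langle S_{\rm env}\rangle$, so $\Sigma$ is also the same for $\pi$ and $\bar\pi$. Equation (1) for $\bar\pi$ therefore implies Eq. (1) for $\pi$.

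Next, we prove Eq. (28). The state $\tilde\rho_t=e^{iHt}\rho_te^{-iHt}$ solves the master equation with zero Hamiltonian. The unitary

$$
W_t=\sum_ke^{-i\omega_kt/2}|k\rangle\langle k|\otimes e^{iHt}
$$

commutes with $\mathbb L$ and $\Gamma\otimes1$. Conjugation by $W_t$ maps $\mathcal C$ onto itself and carries the force and norm at $\rho_t$ to those at $\tilde\rho_t$. Thus $\dot\Sigma^{\rm ex}(\tilde\rho_t)=\dot\Sigma^{\rm ex}(\rho_t)$.

Put $\theta=u/(\tau-u)$. For $0\le t\le\tau-u$, choose

$$
\varrho_t=\tilde\rho_{u-\theta t},\qquad\eta_t=\tilde\rho_{u+t},\qquad\mathbb U_t=-(1+\theta)\mathbb F_{\rm c}(\varrho_t).
$$

Both $\dot\varrho$ and $\nabla^*\mathbb J'$ equal $-\theta\mathcal D(\varrho)$, so this is a trial path for $H=0$. It starts from $\varrho_0=\eta_0$ and ends at $\rho_0$, while $\eta$ ends at $\tilde\rho_\tau$. Integrating Eq. (13) with $d=0$ gives

$$
D(\rho_0\Vert\tilde\rho_\tau)\le\frac{(1+\theta)^2}{4\theta}\int_0^u\dot\Sigma^{\rm ex}(\rho_t)\,dt .
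$$

The prefactor equals $\tau^2/[4u(\tau-u)]$. Unitary invariance of the relative entropy then gives Eq. (28).
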